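\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\E{\mathbf{E}}
\def\PP{\mathbb{P}}
\def\cX{\mathcal{X}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\cW{\mathcal{W}}
\def\eps{\varepsilon}
\def\KL{\mathrm{KL}}
\def\Bin{\mathrm{Bin}}
\def\dist{\mathrm{dist}}
\def\one{\mathbf{1}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{The Sharp Exponent of Agnostic Policy Learning in Low-Rank MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of episodes needed to compete with the best policy of a finite class $\Pi$ in a Markov decision process with horizon $H$, $K$ actions and a transition kernel of rank $d$, when no features, value functions or models are supplied. The known upper bound grows as $K^{3d}H^{4d}$, and the known lower bound as $H^{\Omega(d)}$. We show that the minimax sample complexity is $(KH^2/d^2)^d\,\eps^{-2}\ln|\Pi|$, up to $e^{O(d)}$, logarithmic terms and a single factor $H$. The upper bound also covers non-stationary policies. The lower bound answers a question of Dann, Mansour, Mohri, Sekhari and Sridharan. We also prove that the exponent $4d$ cannot be improved if the actions are drawn uniformly at random.
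\end{abstract}

\section{Introduction}
A learner interacts with an unknown \emph{Markov decision process} (MDP) in episodes of length $H$:
\begin{equation}\label{eq:model}
x_1\sim\mu,\qquad x_{t+1}\sim P(\cdot\,|\,x_t,a_t),\qquad \E[r_t\,|\,x_t,a_t]=r(x_t,a_t),\qquad 1\le t\le H.
\end{equation}
The states $x_t$ lie in a countable set $\cX$, the actions $a_t$ in $[K]=\{1,\dots,K\}$, and the rewards $r_t$ in $[0,1]$. The value of a policy $\pi$ is $V^\pi=\E^\pi\sum_t r_t$. Given a finite class $\Pi$ of policies, the learner must find an \emph{$\eps$-optimal} policy $\wh\pi$, that is, one with
\[
V^{\wh\pi}\ge\max_{\pi\in\Pi}V^\pi-\eps,
\]
using a number of episodes that does not depend on $|\cX|$. The class need not contain a good policy, and for this reason the task is called \emph{agnostic} policy learning.

For a general MDP the cost is of order $\min\{|\Pi|,K^H\}$, up to polynomial factors \cite{kmn,kal}. A standard way around this is to suppose that $P$ has small rank $d$. Polynomial bounds are then available if the features in a factorization of $P$ are known \cite{jywj}, or belong to a known class \cite{flambe}. An agnostic learner has no such information. One may instead restrict $\Pi$ \cite{jia}, or allow the learner to reset the process \cite{kls}.

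Dann, Mansour, Mohri, Sekhari and Sridharan \cite{dann} showed that low rank helps on its own. The expected rewards of a stationary policy obey a linear recurrence of order $d$. They estimate the first $3d$ rewards from uniformly random actions, fit a recurrence, and extrapolate. Up to $e^{O(d)}$, this takes $K^{3d}(H/d)^{4d}\eps^{-2}\ln|\Pi|$ episodes. They also prove a lower bound of order $(H/41d)^{d/2}/(H\eps^2)$ for two actions and rank $\Theta(d)$, and they ask whether a lower bound of the form $H^d\ln|\Pi|$ holds \cite[Section 5]{dann}. To our knowledge, neither bound has been improved. Their results leave open the exponents of $H$ and of $K$. Moreover, there is no recurrence when the policy changes with time, as optimal finite-horizon policies usually do.

The quantity that governs the problem turns out to be
\[
G:=\big(KH^2/d^2\big)^d .
\]
Our results are as follows:
\begin{itemize}
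\item we give a method that uses $C^dG\,\eps^{-2}\ln|\Pi|$ episodes, up to logarithms, for any finite class of Markov policies, stationary or not;
\item we prove that every method needs $c^dG\,\eps^{-2}H^{-1}\ln|\Pi|$ episodes in the worst case, which answers the question of \cite{dann};
\item we prove that a learner with uniformly random actions needs $c^d(KH^2/d^2)^{2d-2}H\eps^{-2}$ episodes.
\end{itemize}
Thus the exponent of $K$ is exactly $d$, and the exponent of $H$ lies between $2d-1$ and $2d$.

\paragraph{Policies and words}
A \emph{decision rule} $\alpha$ assigns to each state $x$ a distribution $\alpha(\cdot|x)$ on $[K]$. It defines a kernel $P_\alpha(x,\cdot)=\sum_a\alpha(a|x)P(\cdot|x,a)$ and a function $r_\alpha(x)=\sum_a\alpha(a|x)r(x,a)$. A \emph{word} is a finite sequence of decision rules. A (Markov) \emph{policy} is a word $\pi=\pi_1\dots\pi_H$, and it is \emph{stationary} if all its letters are equal. We write $\pi_{s:t}=\pi_s\dots\pi_t$, and $\cW_\pi^j$ for the set of words of length between $1$ and $j$ in the letters $\pi_1,\dots,\pi_H$. For a word $w=\alpha_1\dots\alpha_j$ let
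\[
\nu_w=\mu P_{\alpha_1}\cdots P_{\alpha_j},\qquad f_w=P_{\alpha_1}\cdots P_{\alpha_{j-1}}r_{\alpha_j},
\]
with $\nu_\emptyset=\mu$. Then $F(p,w):=\langle\nu_p,f_w\rangle$ is the mean of the last reward when $p$ and then $w$ are played.

\paragraph{Conventions}
Throughout, $d\ge2$, $K\ge2$, $H\ge2d$ and $\eps,\delta\in(0,1)$. Signed measures on $\cX$ carry the $\ell_1$-norm. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\section{Oracle inequality and upper bound}\label{sec:upper}
\paragraph{Assumption A}
{\em The measures $P(\cdot|x,a)$, $x\in\cX$, $a\in[K]$, span an (unknown) space $U$ of dimension at most $d$.}

\medskip\noindent
The elements of $U$ of total mass zero form a subspace $U_0$ of dimension at most $m:=d-1$. It is invariant under every $P_\alpha$. We fix the parameters
\[
T=H-d,\quad B=4d,\quad \Gamma=(41H/m)^m,\quad \Lambda=\lceil\log_2H\rceil+5,\quad
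\eta=\frac{\eps}{10d\Lambda H\Gamma},\quad \gamma=(B+2)\eta .
\]

\paragraph{Probes}
A \emph{roll-in} is a word $\pi_{1:t}$ with $\pi\in\Pi$ and $0\le t\le T$. To \emph{probe} a roll-in $p$ of length $t$ is to run
\[
n_0=\big\lceil 3K^d\eta^{-2}\ln\big(4H^{d+1}|\Pi|^2/\delta\big)\big\rceil
\]
episodes in which $p$ is followed by uniformly random actions. No roll-in is probed twice. For a word $w=\alpha_1\dots\alpha_j$ with $j\le d$, let $\wh F(p,w)$ be the average over these episodes of
\begin{equation}\label{eq:is}
r_{t+j}\prod_{i=1}^j K\alpha_i(a_{t+i}|x_{t+i}).
\end{equation}
This is the importance sampling estimate of $F(p,w)$, cf.\ \cite{kmn,dann}. Let $\Xi$ be the event that
\[
|\wh F(p,w)-F(p,w)|\le\eta\quad\text{for all probed } p \text{ and all } w\in\textstyle\bigcup_{\pi\in\Pi}\cW_\pi^d .
\]
Its probability is at least $1-\delta$; see Appendix~\ref{sec:prelim}.

\paragraph{Value estimator}
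Let $\cP$ be a set of nonempty probed roll-ins, and let
\[
\cC(\cP)=\Big\{\varphi\in\mathbb R^{\cP}:\ \sum_p\varphi(p)=1,\ \|\varphi\|_1\le B\Big\}.
\]
We extend $\nu_p$, $F(p,\cdot)$ and $\wh F(p,\cdot)$ linearly to such vectors, and write $[p]$ for the unit mass at $p$. For $\pi\in\Pi$ put $\varphi_0=[\emptyset]$ and solve the linear program
\begin{equation}\label{eq:lp}
\Delta(\pi)=\min_{\varphi_1,\dots,\varphi_T\in\cC(\cP)}\ \max_{1\le t\le T}\ \max_{w\in\cW_\pi^{d-1}}
\big|\wh F(\varphi_{t-1},\pi_tw)-\wh F(\varphi_t,w)\big| .
\end{equation}
The program asks that $\varphi_t$ reproduce, on short words, the result of applying $\pi_t$ to $\varphi_{t-1}$. With an optimal solution we set
\[
\wh V^\pi=\sum_{t=1}^T\wh F(\varphi_{t-1},\pi_t)+\sum_{j=1}^d\wh F(\varphi_T,\pi_{T+1:T+j}).
\]
The space $U$ is never estimated. Norm-bounded reproducing coefficients are fitted to noisy data in the same way in adaptive filtering \cite{ohjn}. Bounded coefficients over a spanning set of prefixes are used in \cite{lm,gls} to stop errors from compounding in low-rank sequence models.

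\paragraph{Short words suffice}
In an $m$-dimensional automaton, a vector that is invisible to all words of length at most $m$ is invisible to all words \cite{paz}. We need a stable version of this fact.

\begin{lemma}\label{lem:ext}
Let $E$ be a real normed space of dimension at most $m$, where $1\le m\le H$. Let $(A_\alpha,r_\alpha)$ be finitely many pairs, each consisting of a linear contraction of $E$ and a vector in $E$. Denote by $S_j$ the symmetric convex hull of the vectors $A_{\alpha_1}\cdots A_{\alpha_{i-1}}r_{\alpha_i}$ with $1\le i\le j$. Then for all $h\le H$ and all $\alpha_1,\dots,\alpha_h$,
\[
\sum_{i=1}^hA_{\alpha_1}\cdots A_{\alpha_{i-1}}r_{\alpha_i}\ \in\ (41H/m)^m\,S_m .
\]
\end{lemma}

For a single matrix, such bounds follow from the Cayley--Hamilton theorem and go back to Tur\'an \cite{turan}. For families of matrices, related bounds on the norms of products appear in work on the joint spectral radius \cite{ew,cs}. In Lemma~\ref{lem:ext} the matrices need not commute, and the constant depends neither on their number nor on any condition number. The lemma turns the observed residual $\Delta(\pi)$ into an error bound.

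\begin{proposition}\label{prop:oracle}
Suppose that Assumption A holds. On $\Xi$, for every $\cP$ and every $\pi\in\Pi$,
\[
|\wh V^\pi-V^\pi|\le H\Gamma\,\big(\Delta(\pi)+3\gamma\big).
\]
\end{proposition}

\paragraph{Choice of the roll-ins}
It remains to make all residuals small with few probes. Let $\gamma_\ell=\gamma(1+\lceil\log_2\ell\rceil)$. Fix $\pi$ and $0\le a<b\le T$ such that $\pi_{1:a}$ and $\pi_{1:b}$ have been probed. We call the interval $[a,b]$ \emph{good} if, with $\varphi_a=[\pi_{1:a}]$ and $\varphi_b=[\pi_{1:b}]$, there are $\varphi_{a+1},\dots,\varphi_{b-1}\in\cC(\cP)$ for which all the terms of \eqref{eq:lp} with $a<t\le b$ are at most $\gamma_{b-a}$. Otherwise it is \emph{bad}.

The method first probes $\emptyset$ and one roll-in $p_0$ of length $1$, and sets $\cP=\{p_0\}$. It then performs at most $L=\lceil m\log_2(4m/\eta)\rceil+1$ rounds of the following form.
\begin{enumerate}
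\item If $\Delta(\pi)\le\gamma_T+\gamma$ for all $\pi\in\Pi$, stop. Otherwise choose a $\pi$ that violates this bound, and probe $\pi_{1:T}$.
\item If $[0,T]$ is good, add $\pi_{1:T}$ to $\cP$ and end the round. Otherwise let $[a,b]=[0,T]$.
\item If $b-a=1$, end the round. Otherwise probe $\pi_{1:t}$, where $t=\lfloor(a+b)/2\rfloor$. If both $[a,t]$ and $[t,b]$ are good, add $\pi_{1:t}$ to $\cP$ and end the round. If not, repeat this step with a bad half.
\end{enumerate}
The output $\wh\pi$ maximizes $\wh V^\pi$ over $\Pi$. Step 3 is a noisy form of the binary search of Rivest and Schapire \cite{rs}. The set $\cP$ plays the role of a barycentric spanner \cite{ak}.

\begin{theorem}\label{th:upper}
Suppose that Assumption A holds, and let $\Pi$ be any finite class of Markov policies. With probability at least $1-\delta$ the policy $\wh\pi$ is $\eps$-optimal. The number of episodes is at most
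\[
C^d\Big(\frac{KH^2}{d^2}\Big)^{d}\ \frac{\ln(H|\Pi|/\delta)\,\ln^4(H/\eps)}{\eps^2}.
\]
\end{theorem}
The results of this section are proved in Appendix~\ref{sec:prupper}.

\section{Lower bounds}\label{sec:lower}
In the next theorem the learner may choose its actions in any adaptive way, and may return any Markov policy, in $\Pi$ or not.

\begin{theorem}\label{th:lower}
Let $\eps\le1/80$, $N\ge(G/\eps^2)^8$, and
\[
n\le c^d\Big(\frac{KH^2}{d^2}\Big)^{d}\,\frac{\ln N}{H\eps^2}.
\]
There are a finite set $\cX$ and a class $\Pi$ of $N$ stationary deterministic policies with the following property. For every learner that uses $n$ episodes there is an MDP satisfying Assumption A on which its output is $\eps$-optimal with probability less than $2/3$.
\end{theorem}

Some lower bound on $N$ is needed, since each policy can be evaluated separately. The hard instances are contextual combination locks \cite{kal}, with the slow progress and the uninformative emissions of \cite{dann}. In our lock a wrong action returns the process to its first stage. All $d$ latent states can then be used for the lock itself, and random actions reach the last stage with probability of order $(d/(KH))^{d-1}$ only, up to $e^{O(d)}$.

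Our second lower bound shows that the exponent $4d$ of \cite{dann} is forced by their way of collecting data.

\begin{theorem}\label{th:unif}
Let $H\ge6d$, $\eps\le c^d$ and $n\le c^d(KH^2/d^2)^{2d-2}H/\eps^2$. There are a finite set $\cX$ and a class $\Pi$ of two stationary policies with the following property. For every rule that selects a policy in $\Pi$ from $n$ episodes of uniformly random actions there is an MDP satisfying Assumption A on which the selected policy is $\eps$-optimal with probability less than $2/3$.
\end{theorem}
Both theorems are proved in Appendix~\ref{sec:prlower}.

\section{Discussion}
The change from $4d$ to $2d$ has a simple source. Two unknown recurrences of order $d$ differ by a recurrence of order $2d$. Extrapolation from the start of an episode therefore amplifies errors by about $H^{2d}$, and the sample size pays the square of this factor. In \eqref{eq:lp} every error is a signed measure, and it is propagated by the true dynamics. Only one system of order $d$ is involved, so the amplification is about $H^d$. The cost is that the state distributions of all policies must be represented through probed ones. Assumption A ensures that $L$ roll-ins are enough for this.

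Two questions remain open. First, Theorems~\ref{th:upper} and~\ref{th:lower} differ by a factor $H$, apart from $e^{O(d)}$ and logarithms. A probe uses one window of $d$ steps per episode, whereas in our hard instance every window is informative. Second, the upper bound of \cite{dann} only requires that each kernel $P_\pi$, $\pi\in\Pi$, have rank at most $d$. Assumption A is the usual definition of a low-rank MDP, and it is stronger. Our lower bounds hold under either definition, but we do not know whether Theorem~\ref{th:upper} holds under the weaker one.

\section{Details of algorithm implementation}
\paragraph{Linear programs}
Since $|\cP|\le L+1$, the program \eqref{eq:lp} has $O(HL)$ variables. Apart from the $\ell_1$-bounds, it has $O(Hd)$ constraints for a stationary policy and $O(H^d)$ in general. Deciding whether an interval is good is a program of the same size.
\paragraph{Search over the class}
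Step 1 enumerates $\Pi$, as does the method of \cite{dann}. We make no claim of running time sublinear in $|\Pi|$.

\section{Conclusion}
Agnostic policy learning in a rank-$d$ MDP takes $K^dH^{2d-O(1)}$ episodes for fixed $d$, and this quantity multiplies $\eps^{-2}\ln|\Pi|$. The rate is the same for stationary and non-stationary policies. It cannot be reached with uniform exploration.

\appendix
\section{Preliminaries}\label{sec:prelim}
\paragraph{Deviation bounds}
\begin{itemize}
\item The variable \eqref{eq:is} has mean $F(p,w)\le1$ and lies in $[0,K^d]$, so its variance is at most $K^d$. By Bernstein's inequality, $|\wh F(p,w)-F(p,w)|>\eta$ has probability at most $2\exp(-n_0\eta^2/(3K^d))$. We may draw the episodes of all roll-ins in advance. There are at most $H|\Pi|$ roll-ins and $2H^d|\Pi|$ words, so $\PP(\Xi)\ge1-\delta$.
\item Let $\zeta_1,\dots,\zeta_N$ be independent and uniform on $[K]^\ell$, and let $\omega_\theta\ge0$ with $\sum_\theta\omega_\theta\le1$. Then
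\begin{equation}\label{eq:max}
\E\max_{a\in[K]^\ell}\sum_\theta\omega_\theta\one\{\zeta_\theta=a\}\le K^{-\ell}+\|\omega\|_2 .
\end{equation}
Indeed, each of the $K^\ell$ sums has mean at most $K^{-\ell}$, and their variances add up to at most $\|\omega\|_2^2$.
\end{itemize}

\paragraph{Elementary inequalities}
For $0<x<1$ and an integer $k\ge0$,
\begin{equation}\label{eq:binom}
\sum_{\ell\ge0}\binom\ell k^2x^\ell\le\Big(\sum_{\ell\ge0}\binom\ell kx^{\ell/2}\Big)^2=\frac{x^k}{(1-\sqrt x)^{2k+2}} .
\end{equation}
We use $\KL\le\chi^2$. In particular, the divergence of Bernoulli$(\frac12+x)$ from Bernoulli$(\frac12)$ is at most $4x^2$. By data processing, for any event $A$,
\begin{equation}\label{eq:dp}
\KL(\PP\,\|\,\PP')\ge\PP(A)\ln\frac1{\PP'(A)}-\ln2 .
\end{equation}

\paragraph{Uninformative labels}
The following device is taken from \cite{dann}. Let $M=12(nH)^2$, and choose $\psi:[dM]\to[d]$ uniformly among the maps whose fibres all have $M$ points. Suppose that a latent state $z_t\in[d]$ is shown to the learner as a fresh uniform \emph{label} $u_t\in\psi^{-1}(z_t)$, and that rewards and latent transitions depend on $u_t$ only through $z_t$. In the \emph{ideal model} the labels are instead uniform on $[dM]$ and independent of the past.

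Condition on a past in which no label has been repeated. In both models the next label is a repetition with probability at most $nH/M$. Otherwise, by symmetry, it is uniform among the unseen labels. Hence the laws of $n$ episodes in the two models differ in total variation by at most $(nH)^2/M=1/12$.

\section{Proofs for Section~\ref{sec:upper}}\label{sec:prupper}
\subsection{Proof idea}
For Lemma~\ref{lem:ext} we build a convex body $Z$ which every map $v\mapsto r_\alpha+A_\alpha v$ sends into $(1+m/H)Z$. The body is built one dimension at a time. If the images miss the dilated body by $\rho$, we add a ball of radius $\rho H/m$ in a space with one more dimension. Contractions cannot enlarge this ball, so the error is absorbed in all directions obtained so far. Each new dimension costs one letter and a factor of order $H/m$.

For Theorem~\ref{th:upper} we show that each round finds a roll-in whose state distribution is not a bounded combination of the earlier ones. Adding it doubles a determinant, which can happen only a few times.

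\subsection{Proof of Lemma~\ref{lem:ext}}
Let $\kappa=m/H\le1$, $k_j=(15/\kappa)^j$ and $S_0=\{0\}$. For a subspace $E'$, let $D(E',s)$ be its closed ball of radius $s$. For a compact symmetric convex set $Z$ put
\[
\Phi(Z)=\bigcup_\alpha\{\sigma r_\alpha+A_\alpha v:\ |\sigma|\le1,\ v\in Z\}.
\]

\paragraph{$1^o$.}
We construct subspaces $E_j$ of dimension $j$ and compact symmetric convex sets $Z_j\subset E_j$. With
\[
\tau_j=\max_{y\in\Phi(Z_j)}\dist(y,E_j),\qquad \rho_j=\max_{y\in\Phi(Z_j)}\dist\big(y,(1+\kappa)Z_j\big),
\]
they will satisfy
\[
\text{(i) } \rho_j\le2\tau_j,\qquad \text{(ii) } D(E_j,\rho_j)\subset2Z_j,\qquad \text{(iii) } Z_j\subset k_jS_j .
\]
All three hold for $E_0=Z_0=\{0\}$. If $\tau_j=0$ we stop. Otherwise choose $y^*\in\Phi(Z_j)$ with $\dist(y^*,E_j)=\tau_j$, and set
\[
E_{j+1}=E_j+\mathbb Ry^*,\qquad s=\rho_j/\kappa,\qquad Z_{j+1}=Z_j+D(E_{j+1},s).
\]

\paragraph{$2^o$.}
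We check (i) and (ii) for $j+1$. Any $y\in\Phi(Z_{j+1})$ has the form $y_0+A_\alpha u$ with $y_0\in\Phi(Z_j)$ and $\|u\|\le s$. Write $y_0=v+e$ with $v\in(1+\kappa)Z_j$ and $\|e\|\le\rho_j=\kappa s$. Then $y=v+z$, where $z=e+A_\alpha u$ satisfies
\[
\|z\|\le(1+\kappa)s,\qquad \dist(z,E_{j+1})=\dist(y,E_{j+1})\le\tau_{j+1}.
\]
The first bound gives $\rho_{j+1}\le2s$, and (ii) follows. A point of $E_{j+1}$ nearest to $z$ has norm at most $(1+\kappa)s+\tau_{j+1}$. Shrinking it radially by at most $\tau_{j+1}$, we get $z'\in D(E_{j+1},(1+\kappa)s)$ with $\|z-z'\|\le2\tau_{j+1}$. Since $v+z'\in(1+\kappa)Z_{j+1}$, this proves (i).

\paragraph{$3^o$.}
We check (iii) for $j+1$. Since $r_\alpha\in S_{j+1}$ and $A_\alpha S_j\subset S_{j+1}$, we have $y^*\in(1+k_j)S_{j+1}\subset2k_jS_{j+1}$. Write $y^*=v+g$ with $v\in(1+\kappa)Z_j$ and $\|g\|\le\rho_j$. Then $g\in4k_jS_{j+1}$, and $\dist(g,E_j)=\tau_j\ge\rho_j/2$ by (i).

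Take $z\in D(E_{j+1},\rho_j)$ and write $z=\lambda g+z_0$ with $z_0\in E_j$. From $|\lambda|\tau_j\le\|z\|$ we get $|\lambda|\le2$. Thus $\|z_0\|\le3\rho_j$, and $z_0\in6Z_j$ by (ii). Therefore $z\in14k_jS_{j+1}$, and
\[
Z_{j+1}\subset(1+14/\kappa)k_jS_{j+1}\subset k_{j+1}S_{j+1}.
\]

\paragraph{$4^o$.}
The construction stops at some $j\le m$. Then $\rho_j=0$ by (i), that is, $\Phi(Z_j)\subset(1+\kappa)Z_j$. If $v\in\lambda Z_j$ with $\lambda\ge1$, it follows that
\[
r_\alpha+A_\alpha v=\lambda\big(\lambda^{-1}r_\alpha+A_\alpha(v/\lambda)\big)\in\lambda(1+\kappa)Z_j .
\]
The sum in the lemma is obtained from $0$ by $h\le H$ such maps. Hence it lies in $(1+\kappa)^HZ_j\subset(15eH/m)^mS_m$, and $15e<41$. \qed

\subsection{Proof of Proposition~\ref{prop:oracle}}
Let $Q_{H+1}=0$ and $Q_t=r_{\pi_t}+P_{\pi_t}Q_{t+1}$, so that $V^\pi=\langle\mu,Q_1\rangle$. For $1\le t\le T$ put
\[
e_t=\nu_{\varphi_{t-1}}P_{\pi_t}-\nu_{\varphi_t}.
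\]
Both terms have mass $1$. Both lie in $U$, because $\cP$ contains only nonempty words. So $e_t\in U_0$. For $w\in\cW_\pi^{d-1}$ we have, on $\Xi$,
\[
|\langle e_t,f_w\rangle|=|F(\varphi_{t-1},\pi_tw)-F(\varphi_t,w)|\le\Delta(\pi)+2B\eta .
\]
Apply Lemma~\ref{lem:ext} to the dual space $E=U_0^*$, with $\alpha$ ranging over the letters of $\pi$. Here $A_\alpha$ is the adjoint of the $\ell_1$-contraction $v\mapsto vP_\alpha$ of $U_0$, and $r_\alpha$ is regarded as a functional on $U_0$. The lemma says that, on $U_0$, the function $Q_{t+1}$ is a combination of the $f_w$, $w\in\cW_\pi^{d-1}$, whose coefficients have $\ell_1$-norm at most $\Gamma$. Hence
\begin{equation}\label{eq:err}
|\langle e_t,Q_{t+1}\rangle|\le\Gamma\,(\Delta(\pi)+2B\eta).
\end{equation}
Next, $\langle\nu_{\varphi_{t-1}},Q_t\rangle=F(\varphi_{t-1},\pi_t)+\langle\nu_{\varphi_t},Q_{t+1}\rangle+\langle e_t,Q_{t+1}\rangle$, and $Q_{T+1}=\sum_{j=1}^df_{\pi_{T+1:T+j}}$. Summing over $t$ gives
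\[
V^\pi=\sum_{t=1}^TF(\varphi_{t-1},\pi_t)+\sum_{j=1}^dF(\varphi_T,\pi_{T+1:T+j})+\sum_{t=1}^T\langle e_t,Q_{t+1}\rangle .
\]
The first two sums together differ from $\wh V^\pi$ by at most $HB\eta$. The claim follows from \eqref{eq:err}, since $B\eta\le\gamma$ and $\Gamma\ge1$. \qed

\subsection{Proof of Theorem~\ref{th:upper}}
We work on $\Xi$. Call a nonempty roll-in $p$ \emph{covered} if $\|\nu_p-\nu_\varphi\|_1\le\eta$ for some $\varphi\in\cC(\cP)$. If such a $p$ has been probed, then
\begin{equation}\label{eq:swap}
|\wh F(p,w)-\wh F(\varphi,w)|\le\eta+\eta+B\eta=\gamma\qquad\text{for all } w\in\textstyle\bigcup_\pi\cW_\pi^d .
\end{equation}

\paragraph{$1^o$.}
We claim that every round which passes step 1 adds a roll-in that is not covered.

Suppose that $\pi_{1:T}$ is added in step 2 and is covered. In a witness for the good interval $[0,T]$, replace $[\pi_{1:T}]$ by the covering vector. By \eqref{eq:swap} this gives $\Delta(\pi)\le\gamma_T+\gamma$, contrary to the choice of $\pi$.

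Intervals of length one are good, because $F(\pi_{1:t-1},\pi_tw)=F(\pi_{1:t},w)$ and $2\eta\le\gamma_1$. So step 3 ends at a bad interval $[a,b]$ of length $\ell\ge2$ with two good halves. The halves have length at most $\lceil\ell/2\rceil$, and $\gamma_{\lceil\ell/2\rceil}=\gamma_\ell-\gamma$. Suppose that the roll-in $\pi_{1:t}$ at the midpoint is covered. Join the two witnesses and replace $[\pi_{1:t}]$ by the covering vector. By \eqref{eq:swap}, each term of \eqref{eq:lp} grows by at most $\gamma$. Then $[a,b]$ is good, a contradiction.

\paragraph{$2^o$.}
We now bound the number of additions. Let $k=\dim U_0\le m$. If $k=0$, every nonempty roll-in is covered. Otherwise choose unit vectors $u_1,\dots,u_k$ of $U_0$ that maximize $|\det|$, and scale the determinant so that this maximum is $1$. Let $v(\cP)$ be the largest value of $|\det|$ over $k$-tuples taken from
\[
\{\nu_p-\nu_{p_0}:\ p\in\cP\}\ \cup\ \Big\{\frac\eta{2m}u_i:\ i\le k\Big\}.
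\]
Then $(\eta/2m)^k\le v(\cP)\le2^k$.

Suppose that $v(\cP\cup\{p\})\le2v(\cP)$. By Cramer's rule, $\nu_p-\nu_{p_0}$ is a combination of a maximizing tuple for $\cP$ with coefficients in $[-2,2]$. The terms containing some $u_i$ have total norm at most $\eta$. The other terms, say $\lambda_i(\nu_{p_i}-\nu_{p_0})$, define
\[
\varphi=[p_0]+\sum_i\lambda_i([p_i]-[p_0]),\qquad \|\varphi\|_1\le1+4m\le B .
\]
Thus $p$ is covered. By $1^o$, every addition therefore more than doubles $v(\cP)$, and there are at most $m\log_2(4m/\eta)<L$ additions.

\paragraph{$3^o$.}
It follows that the method stops in step 1. By Proposition~\ref{prop:oracle} and $\gamma\le5d\eta$,
\[
|\wh V^\pi-V^\pi|\le H\Gamma(\gamma_T+4\gamma)\le H\Gamma\Lambda\gamma\le\eps/2\qquad\text{for all }\pi\in\Pi,
\]
so $\wh\pi$ is $\eps$-optimal.

Whether or not $\Xi$ occurs, there are at most $2+L(1+\lceil\log_2H\rceil)$ probes. Since $(d/m)^m\le e$, we have $H\Gamma\le d(41H/d)^d$. Hence
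\[
n_0\le C^dG\,\eps^{-2}\ln^2H\,\ln(H|\Pi|/\delta),\qquad L\le Cd^2\ln(H/\eps),
\]
which gives the stated number of episodes. \qed

\section{Proofs for Section~\ref{sec:lower}}\label{sec:prlower}
\subsection{Proof of Theorem~\ref{th:lower}}
Let $\lambda=2d/H\le1$ and $b=20\eps/H\le1/(4H)$. A state is a pair $(\xi,u)\in[K]^N\times[dM]$, with latent state $z=\psi(u)$. Given $z$, the vector $\xi$ and the label $u\in\psi^{-1}(z)$ are independent and uniform. The class $\Pi$ consists of the policies $\pi^\theta$, $\theta\in[N]$, where $\pi^\theta$ plays the action $\xi(\theta)$.

The MDP with parameters $(\theta,\psi)$ starts from $z_1=1$. We say that step $t$ \emph{agrees} with $\theta$ if $a_t=\xi_t(\theta)$. At each step a hidden coin is tossed, with success probability $\lambda$. If the step agrees, then $z_{t+1}=\min(z_t+1,d)$ on success and $z_{t+1}=z_t$ on failure. If it does not agree, then $z_{t+1}=1$. The reward is Bernoulli, with mean $\frac12+b$ if $z_t=d$ and the step agrees, and with mean $\frac12$ otherwise. Every $P(\cdot|x,a)$ is a mixture of the $d$ emission laws, so Assumption A holds.

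Suppose that a learner with $n$ episodes succeeds with probability at least $2/3$ for all $(\theta,\psi)$. We show that $n>c^dG\ln N/(H\eps^2)$. If $n>N^{1/4}$, this follows from $N^{1/8}\ge G/\eps^2$ and $N^{1/8}\ge\frac18\ln N$. So let $n\le N^{1/4}$.

\paragraph{$1^o$.}
We first show that a successful output confines $\theta$ to a short list. For a Markov policy $\wh\pi$ let $g(t,u,\theta)=\E_\xi\,\wh\pi_t(\xi(\theta)\,|\,\xi,u)$. Fix $(t,u)$. By \eqref{eq:max}, the average of $g(t,u,\cdot)$ over a set $J\subset[N]$ is at most $\frac12+|J|^{-1/2}$. So $g(t,u,\theta)>\frac23$ for fewer than $36$ values of $\theta$. Let
\[
\mathcal L(\wh\pi)=\big\{\theta:\ g(t,u,\theta)>\tfrac23\text{ for more than } M/12 \text{ pairs }(t,u)\big\}.
\]
This set does not depend on $\psi$. There are $HdM$ pairs, so $|\mathcal L(\wh\pi)|\le432dH$.

Let $\beta_\ell=\PP(\Bin(\ell,\lambda)\ge d-1)$. Under any policy $\PP(z_t=d)\le\beta_{t-1}$, with equality for $\pi^\theta$. If $\theta\notin\mathcal L(\wh\pi)$, then given $z_t=d$ the policy $\wh\pi$ agrees with probability at most $\frac23+\frac1{12}=\frac34$. For $t>H/2$ the mean of $\Bin(t-1,\lambda)$ is at least $d(1-1/H)\ge d-1$. A binomial variable is at least the integer part of its mean with probability at least $\frac12$, so $\beta_{t-1}\ge\frac12$ for these $t$. Therefore
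\[
V^{\pi^\theta}-V^{\wh\pi}\ge\frac b4\sum_{t=1}^H\beta_{t-1}\ge\frac{bH}{16}>\eps .
\]
Let $\PP_\theta$ be the law of the transcript, including the learner's random seed, in the ideal model of Appendix~\ref{sec:prelim}. We conclude that
\begin{equation}\label{eq:list}
\PP_\theta\big(\theta\in\mathcal L(\wh\pi)\big)\ge\tfrac23-\tfrac1{12}\ge\tfrac12 .
\end{equation}
Let $\PP_0$ be the same law with $b=0$. It does not depend on $\theta$.

\paragraph{$2^o$.}
We bound the information in one episode. Fix the history before the episode, and let $D_\theta$ be the divergence of its conditional law under $\PP_\theta$ from that under $\PP_0$. Only the rewards contribute. Given all that was observed before it, $r_t$ has mean $\frac12+bq_t$ under $\PP_\theta$, where $q_t$ is the conditional probability that $z_t=d$ and step $t$ agrees. The likelihood ratio of the episode is at most $(1+2b)^H\le e^{1/2}<2$. Hence
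\[
D_\theta\le4b^2\sum_t\E_\theta q_t^2\le8b^2\sum_t\E_0q_t^2 .
\]
Conditioning on the observations multiplies the law of the hidden coins by a factor of at most $(1+2b)^H/(1-2b)^H\le4$. If step $t$ is preceded by a run of exactly $\ell$ agreeing steps, then $z_t=d$ requires $d-1$ successes among the $\ell$ coins of the run. So
\[
q_t^2\le16\sum_{\ell=0}^{t-1}\beta_\ell^2\,\one\{\text{steps } t-\ell,\dots,t\text{ agree with }\theta\}.
\]
Let $\omega_\theta\ge0$, with $\sum_\theta\omega_\theta\le1$, be determined by the history before the episode. Bounding the learner's actions by the best action string and using \eqref{eq:max}, we get
\[
\sum_\theta\omega_\theta D_\theta\le128\,b^2H\Big(\sum_{\ell\ge0}\beta_\ell^2K^{-\ell-1}+H\|\omega\|_2\Big).
\]
We have $\beta_\ell\le\binom\ell{d-1}\lambda^{d-1}$ and $(1-K^{-1/2})^{-2}\le12$. By \eqref{eq:binom}, the series is at most $12^d\lambda^{2d-2}K^{-d}\le48^dH^2/G$. Since $N^{-1/4}\le1/G$,
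\begin{equation}\label{eq:info}
\sum_\theta\omega_\theta D_\theta\le I:=\frac{C^dH\eps^2}G\qquad\text{whenever }\ \max_\theta\omega_\theta\le N^{-1/2}.
\end{equation}

\paragraph{$3^o$.}
Let $\theta$ be uniform on $[N]$, and let $w_i(\theta)$ be its posterior probability after $i$ episodes. Let $\sigma_\theta$ be the first $i$ with $w_i(\theta)>N^{-1/2}$, or $n$ if there is no such $i<n$. Consider the pair formed by $\theta$ and the transcript stopped after $\sigma_\theta$ episodes. Let $\mathbb Q$ be its law when the transcript follows $\PP_\theta$, and $\mathbb Q_0$ its law when the transcript follows $\PP_0$. Write $D_{\theta,i}$ for the divergence $D_\theta$ of episode $i+1$. By the chain rule and \eqref{eq:info},
\[
\KL(\mathbb Q\,\|\,\mathbb Q_0)=\sum_{i=0}^{n-1}\E\sum_\theta w_i(\theta)\one\{\sigma_\theta>i\}\,D_{\theta,i}\le nI,
\]
where $\E$ refers to the mixture $N^{-1}\sum_\theta\PP_\theta$.

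The event $A=\{\sigma_\theta<n\}\cup\{\theta\in\mathcal L(\wh\pi)\}$ is determined by the stopped pair, and $\mathbb Q(A)\ge\frac12$ by \eqref{eq:list}. For any transcript, at most $n\sqrt N+432dH$ values of $\theta$ satisfy $A$. Moreover $G\ge H^2$, so $432dH\le G/\eps^2\le N^{3/4}$. Thus $\mathbb Q_0(A)\le2N^{-1/4}$. Since $N\ge2^{24}$, inequality \eqref{eq:dp} gives
\[
nI\ge\tfrac18\ln N-\tfrac32\ln2\ge\tfrac1{16}\ln N,
\]
which is the required bound on $n$. \qed

\subsection{Proof of Theorem~\ref{th:unif}}
A state is now just a label, and $z_1=1$. Put
\[
\lambda=d/H\le\tfrac16,\qquad b=\tfrac1{100},\qquad c_1=e^{-6}/36,\qquad s=\frac{5\eps}{bc_1^dH}.
\]
The condition $\eps\le c^d$ ensures $s\le1$. We define two models, $i=0$ and $i=1$. Under action $1$, one of the events \emph{up}, \emph{down}, \emph{extra} occurs, with probabilities $\lambda$, $\lambda$, $s\lambda$, and otherwise the step is idle. Up sends $z$ to $\min(z+1,d)$, and down sends it to $\max(z-1,1)$. Extra sends $d$ to $d-1$ in model $1$, and has no other effect in either model. The reward of action $1$ is Bernoulli with mean $\frac12+b\one\{z=1\}$. Let $V_i$ be the value of always playing $1$ in model $i$. Every other action sends $z$ to $1$ and has a Bernoulli reward with mean $(V_0+V_1)/(2H)$. The class $\Pi$ consists of ``always $1$'' and ``always $2$''. Assumption A holds as before.

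\paragraph{$1^o$.}
Drive both models by the same events. The latent state of model $1$ then never exceeds that of model $0$. Let $k=2d-2$ and $t>H/2$, so that $t-1\ge H/3\ge k$. Suppose that action $1$ is always played, and that the non-idle events before step $t$ are exactly $d-1$ ups, one extra and $d-2$ downs, in this order. Then $z_t=1$ in model $1$ and $z_t=2$ in model $0$. This has probability at least
\[
\binom{t-1}k s\lambda^k(1-3\lambda)^H\ge s\,6^{-k}e^{-6d}\ge sc_1^d .
\]
Hence $V_1-V_0\ge bsc_1^dH/2>2\eps$. Each model therefore has exactly one $\eps$-optimal policy in $\Pi$, and the two are different. A rule that always succeeds with probability $2/3$ identifies $i$ in the ideal model with probability at least $7/12$. By Pinsker's inequality, the divergence between the two ideal laws is then at least $1/18$.

\paragraph{$2^o$.}
In the ideal model, condition on the actions. The maximal runs of action $1$ start from $z=1$ and are independent, and only their rewards depend on $i$. In a run of length $\ell$, the coupled indicators $\one\{z=1\}$ can differ only after at least $d-1$ ups, one extra and $d-2$ downs. This has probability at most
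\[
q_\ell=2ds\binom\ell k(3\lambda)^k .
\]
Given the latent path, each reward vector has probability between $(\frac12-b)^\ell$ and $(\frac12+b)^\ell$. So the $\chi^2$-divergence between the two laws of the run is at most $q_\ell^2(51/49)^{2\ell}$. The expected number of runs of length $\ell$ in an episode is at most $HK^{-\ell}$. Applying \eqref{eq:binom} with $x=(51/49)^2/K\le0.55$, we obtain
\[
\frac1{18}\le nH\sum_\ell x^\ell q_\ell^2\le nH\,C^ds^2\Big(\frac{\lambda^2}K\Big)^k
\le n\,\frac{C^d\eps^2}H\Big(\frac{d^2}{KH^2}\Big)^{2d-2}.
\]
For $c$ small enough, this contradicts the assumed bound on $n$. \qed

\end{document}
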